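# A short proof of the exponential change of measure theorem for semilinear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pieper-Sethmacher, van der Meulen and van der Vaart proved that the exponential change of measure generated by a function $h$ adds the drift $Q\,D_x\log h$ to a semilinear SPDE. We give a short proof of their theorem under the same hypotheses. Over a short time step the drift can be discarded. What remains is conditionally Gaussian, and one integration by parts on the real line computes the covariation needed in the scalar Girsanov theorem.

## 1. The theorem

We use the setting of [1]. Let $H$ be a real separable Hilbert space, with a Hilbert–Schmidt embedding into a separable Hilbert space $H'$. Let $\Omega=C(\mathbb R_+;H')$, with its Borel $\sigma$-algebra $\mathcal F$ and its right-continuous canonical filtration $(\mathcal F_t)$. Under $\mathbb P$, the canonical process $W$ is a cylindrical Wiener process on $H$. We write $W_t(e)$ for its component along $e\in H$.

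Consider
$$dX_t=[AX_t+F(t,X_t)]\,dt+B\,dW_t,\qquad X_0=x_0,\qquad B=\sqrt Q,$$
under the following assumptions.

- $A$ generates a strongly continuous semigroup $(S_t)$ on $H$.
- $Q$ is bounded, symmetric and nonnegative, and $\int_0^t\|S_rB\|_{HS}^2\,dr<\infty$ for every $t$. (In [1] this integral is also assumed bounded in $t$.)
- $F$ is measurable, and is Lipschitz and of linear growth in $x$, uniformly in $t$.

We use only the basic properties of the mild solution $X$ [2, Chapters 5, 7, 9]. It is a Markov process, its moments of every order are locally bounded in time, and
$$X_{t+\varepsilon}=S_\varepsilon X_t+\int_t^{t+\varepsilon}S_{t+\varepsilon-r}F(r,X_r)\,dr+\int_t^{t+\varepsilon}S_{t+\varepsilon-r}B\,dW_r. \tag{1}$$
As in [1], we take $X$ with continuous paths. Remark 1 shows that this is not needed.

Fix $m\ge1$. Let $C_m$ be the space of continuous functions $\varphi$ on $\mathbb R_+\times H$, real- or $H$-valued, for which the norm $\sup_{t,x}|\varphi(t,x)|/(1+|x|^m)$ is finite. Put
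$$T_\varepsilon\varphi(t,x)=\mathbb E\,\varphi(t+\varepsilon,X^{t,x}_{t+\varepsilon}),$$
where $X^{t,x}$ is the solution started from $x$ at time $t$. A function $h\in C_m$ belongs to $\operatorname{dom}_m(L)$ if, as $\varepsilon\downarrow0$, the quotients $(T_\varepsilon h-h)/\varepsilon$ stay bounded in $C_m$ and converge pointwise to a function $Lh\in C_m$.

**Theorem** ([1, Theorems 1.1 and 3.2]). *Let $h:\mathbb R_+\times H\to(0,\infty)$ satisfy the following.*

- **(H1)** *$h\in\operatorname{dom}_m(L)$ and $Lh/h\in C_m$.*
- **(H2)** *$h$ is Fréchet differentiable in $x$, and $D_xh\in C_m$.*
- **(H3)** *The following process is a $\mathbb P$-martingale:*
$$E^h_t=\frac{h(t,X_t)}{h(0,x_0)}\exp\Big(-\int_0^t\frac{Lh}{h}(r,X_r)\,dr\Big).$$

*Then there is a unique probability measure $\mathbb P^h$ on $\mathcal F$ with $d\mathbb P^h=E^h_t\,d\mathbb P$ on each $\mathcal F_t$. For every $T>0$,*
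$$W^h_t=W_t-\int_0^t\sqrt Q\,D_x\log h(r,X_r)\,dr,\qquad t\in[0,T],$$
*is a cylindrical Wiener process under $\mathbb P^h$, and $X$ is a mild solution on $[0,T]$ of*
$$dX_t=[AX_t+F(t,X_t)+Q\,D_x\log h(t,X_t)]\,dt+\sqrt Q\,dW^h_t. \tag{2}$$

## 2. Earlier proofs, and what is new

Exponential changes of measure for general Markov processes are studied by Palmowski and Rolski [3], and conditioned processes in Hilbert spaces by Fuhrman [4]. The difficulty in the theorem is to relate $h(t,X_t)$ to $W$. Itô's formula does not apply: $X$ need not be a semimartingale, and $h$ has only one space derivative and no time derivative. I know of three approaches to this difficulty.

**Approximation by a core.** The proof in [1] first treats trigonometric test functions, using Yosida approximations and Itô's formula. It then approximates $h$, $Lh$ and $D_xh$ simultaneously by multi-indexed sequences built from such functions. This requires a core theorem adapted from Manca [5] and Priola's theory of $\pi$-semigroups [6]. The outcome is a representation of the martingale part of $h(t,X_t)$ as a stochastic integral. A recent version for time-dependent coefficients and harmonic $h$ [7] also passes through this representation.

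**Malliavin calculus.** Fuhrman and Tessitore [8] compute the joint quadratic variation of a function of $X$ with $W$ by integration by parts on Wiener space; see also [9, Theorem 3.1]. These arguments assume differentiable coefficients. They use the Malliavin derivative of the nonlinear solution and estimates for Skorokhod integrals. Nondifferentiable coefficients are treated in [10] through a theory of generalized directional gradients.

**Weak Dirichlet processes.** Gozzi and Russo [11] prove a $C^{0,1}$ chain rule, which Fabbri and Russo [12] extend to infinite dimensions. The extension uses calculus via regularization on tensor products of Banach spaces. It also splits off an $H$-valued local martingale from $X$, whereas here $BW$ need not be $H$-valued.

**What is new** is the proof. The idea of testing against a Brownian increment and integrating by parts is taken from [8, 9]. Two observations reduce it to one-variable calculus.

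1. By Dynkin's formula, $h(t,X_t)$ is already a semimartingale. Its covariation with a Brownian motion is therefore determined by *expectations* over one time step, up to $o(\varepsilon)$. No limit of quadratic sums and no Skorokhod integral appears.
2. The drift contributes only $O(\varepsilon^{3/2})$ to such an expectation, so it can be dropped *before* integrating by parts. Neither $F$ nor the solution is differentiated.

The integration by parts that remains is Stein's identity:
$$\mathbb E[\Delta f(\Delta)]=\varepsilon\,\mathbb E[f'(\Delta)],\qquad \Delta\sim\mathcal N(0,\varepsilon). \tag{3}$$
It holds for $f\in C^1(\mathbb R)$ with $f$ and $f'$ of polynomial growth, because the density $p$ of $\Delta$ satisfies $zp(z)=-\varepsilon p'(z)$.

The proof does not regularize $A$, $F$ or $h$, and it uses no result from [1] or [3]–[12]. Besides the properties of $X$ in Section 1, it uses Kolmogorov's extension theorem, the Itô isometry, the product rule for real semimartingales, and the following textbook result.

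**Scalar Girsanov theorem** [13, Chapter VIII, §1]. *Let $E$ be a strictly positive continuous martingale on $[0,T]$ with $E_0=1$, and let $\beta$ be a real $(\mathcal F_t)$-Brownian motion. Then $\beta-\int_0^\cdot E_r^{-1}\,d[E,\beta]_r$ is an $(\mathcal F_t)$-Brownian motion on $[0,T]$ under $E_T\,d\mathbb P$.*

## 3. Proof

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, where always $p<\infty$. Set
$$\eta_t=h(t,X_t),\qquad \ell_t=Lh(t,X_t),\qquad g_t=D_xh(t,X_t),\qquad M_t=\eta_t-\int_0^t\ell_r\,dr.$$
These processes, and $X$, are continuous in probability and have locally bounded moments of every order. By uniform integrability they are continuous in every $L^p$.

We use the following test twice.

**Lemma.** *Let $U$ and $a$ be real progressively measurable processes that are continuous in $L^1$. Suppose that for every $t\ge0$ and $\Gamma\in\mathcal F_t$,*
$$\mathbb E[1_\Gamma(U_{t+\varepsilon}-U_t)]=\varepsilon\,\mathbb E[1_\Gamma a_t]+o(\varepsilon)\qquad(\varepsilon\downarrow0).$$
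*Then $U_t-\int_0^ta_r\,dr$ is a martingale.*

*Proof.* For $\Gamma\in\mathcal F_s$, the function $t\mapsto\mathbb E[1_\Gamma(U_t-\int_0^ta_r\,dr)]$ is continuous on $[s,\infty)$ and has right derivative zero at every point. Hence it is constant. ∎

### Step 1. $M$ is a martingale

This is Dynkin's formula. For $\Gamma\in\mathcal F_t$, the Markov property and dominated convergence give
$$\frac1\varepsilon\,\mathbb E[1_\Gamma(\eta_{t+\varepsilon}-\eta_t)]=\mathbb E\Big[1_\Gamma\,\frac{T_\varepsilon h-h}{\varepsilon}(t,X_t)\Big]\longrightarrow\mathbb E[1_\Gamma\ell_t].$$
The dominating variable is $C(1+|X_t|^m)$. Now apply the Lemma.

### Step 2. The covariation of $M$ with the noise

Fix a unit vector $e\in H$ and let $\beta=W(e)$. We claim that
$$[M,\beta]_t=\int_0^t\langle g_r,Be\rangle\,dr. \tag{4}$$
Fix $t\geq 0$ and $\Gamma\in\mathcal F_t$. For $0<\varepsilon\le1$ put
$$\Delta=\beta_{t+\varepsilon}-\beta_t,\qquad N=\int_t^{t+\varepsilon}S_{t+\varepsilon-r}B\,dW_r,\qquad Z=S_\varepsilon X_t+N.$$

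*Drop the drift.* By (1) and the linear growth of $F$, we have $\|X_{t+\varepsilon}-Z\|_p=O(\varepsilon)$ for every $p$. In particular, $Z\to X_t$ in every $L^p$. By (H2) and the mean value inequality,
$$|\eta_{t+\varepsilon}-h(t+\varepsilon,Z)|\le C\,(1+|X_{t+\varepsilon}|^m+|Z|^m)\,|X_{t+\varepsilon}-Z|.$$
The right side is $O(\varepsilon)$ in $L^2$ by Hölder's inequality. The integral $\int_t^{t+\varepsilon}\ell_r\,dr$ is also $O(\varepsilon)$ in $L^2$. Thus
$$M_{t+\varepsilon}=h(t+\varepsilon,Z)-\int_0^t\ell_r\,dr+R,\qquad\|R\|_2=O(\varepsilon).$$
The increment $\Delta$ is centred and independent of $\mathcal F_t$, and $\|\Delta\|_2=\sqrt\varepsilon$. Using Step 1 for the first equality, we obtain
$$\mathbb E[1_\Gamma(M_{t+\varepsilon}\beta_{t+\varepsilon}-M_t\beta_t)]=\mathbb E[1_\Gamma M_{t+\varepsilon}\Delta]=\mathbb E[1_\Gamma h(t+\varepsilon,Z)\Delta]+O(\varepsilon^{3/2}). \tag{5}$$

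*Integrate by parts.* The pair $(N,\Delta)$ is centred, jointly Gaussian and independent of $\mathcal F_t$. By the Itô isometry,
$$\mathbb E[N\Delta]=\varepsilon v_\varepsilon,\qquad\text{where}\quad v_\varepsilon=\frac1\varepsilon\int_0^\varepsilon S_rBe\,dr.$$
So $N-v_\varepsilon\Delta$ is uncorrelated with $\Delta$, and hence independent of it. Therefore $Z=Y+v_\varepsilon\Delta$, where $Y=S_\varepsilon X_t+(N-v_\varepsilon\Delta)$ and $\Delta$ is independent of $(1_\Gamma,Y)$. Condition on $(1_\Gamma,Y)$ and apply (3) to $f(z)=h(t+\varepsilon,Y+zv_\varepsilon)$. This gives
$$\mathbb E[1_\Gamma h(t+\varepsilon,Z)\Delta]=\varepsilon\,\mathbb E\big[1_\Gamma\langle D_xh(t+\varepsilon,Z),v_\varepsilon\rangle\big]. \tag{6}$$

As $\varepsilon\downarrow0$, strong continuity of the semigroup gives $v_\varepsilon\to Be$. Also $D_xh(t+\varepsilon,Z)\to g_t$ in $L^1$, by (H2) and uniform integrability. Hence (5) and (6) yield
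$$\mathbb E[1_\Gamma(M_{t+\varepsilon}\beta_{t+\varepsilon}-M_t\beta_t)]=\varepsilon\,\mathbb E[1_\Gamma\langle g_t,Be\rangle]+o(\varepsilon).$$
By the Lemma, $M_t\beta_t-\int_0^t\langle g_r,Be\rangle\,dr$ is a martingale. This property characterizes the covariation of the continuous martingales $M$ and $\beta$, so (4) holds.

### Step 3. The change of measure

Existence and uniqueness of $\mathbb P^h$ are standard. Cutting a path into its initial value and its increments on the intervals $[n-1,n]$ identifies $\Omega$ with a countable product of Polish spaces. By (H3), the probability measures $E^h_n\,d\mathbb P$ on $\mathcal G_n=\sigma(\omega(s):s\le n)$ are consistent. Kolmogorov's theorem extends them uniquely to a measure $\mathbb P^h$ on $\mathcal F$. For $n>t$ we have $\mathcal F_t\subset\mathcal G_n\subset\mathcal F_n$, so by (H3) the density on $\mathcal F_t$ is $E^h_t$.

Fix $T$. Since $E^h_T>0$, the measures $\mathbb P$ and $\mathbb P^h$ are equivalent on $\mathcal F_T$. We work on $[0,T]$ and augment the filtration by their common null sets in $\mathcal F_T$. Put
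$$u_t=Bg_t/\eta_t=\sqrt Q\,D_x\log h(t,X_t),$$
which is a continuous adapted process. Since $d\eta_t=dM_t+\ell_t\,dt$, the product rule gives
$$dE^h_t=\frac{E^h_t}{\eta_t}\,(d\eta_t-\ell_t\,dt)=\frac{E^h_t}{\eta_t}\,dM_t. \tag{7}$$
By (4), (7) and the symmetry of $B$, for every unit vector $e$ we have
$$(E^h_t)^{-1}\,d[E^h,W(e)]_t=\langle u_t,e\rangle\,dt.$$
The scalar Girsanov theorem shows that $W^h_t(e)=W_t(e)-\int_0^t\langle u_r,e\rangle\,dr$ is a standard $(\mathcal F_t)$-Brownian motion under $\mathbb P^h$.

The map $e\mapsto W^h(e)$ is linear. So the increments of finitely many components over $[s,t]$ are jointly Gaussian and independent of $\mathcal F_s$. By polarization their covariances are $(t-s)\langle e,e'\rangle$. Thus $W^h$ is a cylindrical Wiener process under $\mathbb P^h$.

### Step 4. The equation

Let $t\le T$. For deterministic $\Phi$ with $\int_0^t\|\Phi_r\|_{HS}^2\,dr<\infty$, we have almost surely
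$$\int_0^t\Phi_r\,dW_r=\int_0^t\Phi_r\,dW^h_r+\int_0^t\Phi_ru_r\,dr.$$
For step functions with finite-rank values, this is the definition of $W^h$. Such functions are dense, and the identity passes to the limit in probability. Indeed, the stochastic integrals converge by the Itô isometry under the equivalent measures $\mathbb P$ and $\mathbb P^h$ respectively, and the last integral converges pathwise by Cauchy–Schwarz.

Take $\Phi_r=S_{t-r}B$ and substitute into (1), written on the interval $[0,t]$:
$$X_t=S_tx_0+\int_0^tS_{t-r}\big[F(r,X_r)+Q\,D_x\log h(r,X_r)\big]\,dr+\int_0^tS_{t-r}\sqrt Q\,dW^h_r.$$
This is the mild form of (2), and the theorem is proved. ∎

## 4. Complements

**Remark 1 (path continuity of $X$ is not needed).** Under the assumptions of Section 1, the mild solution is mean-square continuous and has a predictable version. This suffices for the Lemma and for all the estimates in Steps 1 and 2.

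Every martingale of the Brownian filtration has a continuous modification. Choose one for $M$, and hence for $\eta$ and $E^h$. The integral in the definition of $E^h$ is finite because $Lh/h\in C_m$. A nonnegative continuous martingale stays at zero once it reaches zero, and $E^h_T>0$ almost surely. So the continuous versions of $E^h$ and $\eta$ are strictly positive on $[0,T]$. Consequently $u=Bg/\eta$ has square-integrable paths, and Steps 3 and 4 apply unchanged.

If $X$ does have continuous paths, the proof never uses the hypothesis $Lh/h\in C_m$.

**Remark 2 (the density is a stochastic exponential).** The representation [1, Lemma 3.3], on which the original proof rests, was not needed above, but it follows from (4). By the Brownian martingale representation theorem, the square-integrable martingale $M$ has the form $M_0+\int_0^\cdot\langle\zeta_r,dW_r\rangle$ with $\zeta$ predictable. Applying (4) along an orthonormal basis gives $\zeta=Bg$ almost everywhere. Together with (7), this yields
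$$M_t=h(0,x_0)+\int_0^t\langle\sqrt Q\,D_xh(r,X_r),dW_r\rangle,\qquad E^h_t=\exp\Big(\int_0^t\langle u_r,dW_r\rangle-\frac12\int_0^t|u_r|^2\,dr\Big).$$

**Remark 3 (finite horizon).** The argument is local in time. Suppose that $h$ is defined only on $[0,\tau)\times H$, as for bridges and guided processes (compare [1, Theorem 3.5]). Suppose also that (H1)–(H3), including the bounded pointwise convergence that defines $Lh$, hold on $[0,T]$ for each $T<\tau$. Then the same proof gives the conclusions about $W^h$ and $X$ on each such interval, under the measure $E^h_T\,d\mathbb P$.
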